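\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title{On differential equations for consecutive patterns\\ of length 5 and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaton, Conway and Guttmann showed that the reciprocal of the exponential generating function for permutations avoiding the consecutive pattern $1m23\ldots(m-1)$ is not D-finite. We prove, for every $m\ge4$, that this generating function satisfies no algebraic differential equation, even if the coefficients may be arbitrary meromorphic functions of order less than $(m-2)/(m-3)$. This threshold is optimal. It follows that the generating functions for $m=4,5,\ldots$ and all their derivatives are algebraically independent. We also extend the non-D-finiteness theorem to a two-parameter family of patterns.

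The same authors conjectured that no unsolved class of length 5 has a D-finite reciprocal. We disprove this by solving the class of $24153$, and we confirm it for six other classes.
\end{abstract}

\section{Introduction}

A permutation contains $\sigma\in\mathcal S_m$ as a \emph{consecutive pattern} if some $m$ adjacent entries are in the same relative order as $\sigma$. Thus $25341$ contains $1423$, while $14253$ avoids it. Let $c_n(\sigma)$ count the permutations of length $n$ that avoid $\sigma$, and put
\[
C_\sigma(z)=\sum_{n\ge0}c_n(\sigma)\frac{z^n}{n!},\qquad \omega_\sigma(z)=\frac1{C_\sigma(z)}.
\]
Patterns with the same $C_\sigma$ form a \emph{c-Wilf class}. There are seven classes of length 4 and twenty-five of length 5, which we label as in \cite{BCG}. A series is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients, and \emph{D-algebraic} if it satisfies a polynomial differential equation. Only the second property is preserved by taking reciprocals.

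Elizalde and Noy \cite{EN03,EN12} found linear differential equations for $\omega_\sigma$ for four classes of length 4 and eight of length 5. They conjectured that none exists for $1423$. Beaton, Conway and Guttmann \cite{BCG} established this for all the patterns
\[
\tau_m=1\,m\,2\,3\ldots(m-1),\qquad m\ge4,
\]
by studying the \emph{ordinary} generating function of clusters. Di Vizio, Fernandes and Mishna \cite{DFM} then showed that this ordinary generating function is not D-algebraic. They point out that this leaves the nature of $C_{\tau_m}$ undecided, since D-algebraicity does not transfer between ordinary and exponential generating functions. On the basis of series data, it was also conjectured in \cite{BCG} that $\omega_\sigma$ is not D-finite for any of the unsolved classes of length 4 or 5.

In Section~\ref{sec:1m} we prove that $C_{\tau_m}$ is not D-algebraic for any $m\ge4$. In the spirit of Bank and Kaufman's extension of H\"older's theorem \cite{BK}, we allow as coefficients all meromorphic functions of smaller order than $C_{\tau_m}$. This yields the differential independence of the whole family. We then prove non-D-finiteness for a wider family, whose cluster recurrence was left unsolved in \cite[Section~2.3]{BCG}.

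In Section~\ref{sec:five} we consider patterns of length 5. Class 5.IV turns out to be a counterexample to the conjecture of \cite{BCG}. We prove the conjecture for classes 5.III, 5.VIII, 5.IX, 5.XVIII, 5.XXIII and 5.XXIV.

\section{Consecutive patterns beginning with $1m$}\label{sec:1m}

A \emph{cluster} is a permutation covered by $k$ marked occurrences of $\sigma$, each sharing at least one entry with the next. Its sign is $(-1)^k$. The permutation of length 1 also counts as a cluster, with sign $+1$. If $t_n$ is the signed number of clusters of length $n$, the Goulden--Jackson method \cite{GJ,EN12} gives
\[
\omega_\sigma(z)=1-\sum_{n\ge1}t_n\frac{z^n}{n!}.
\]
We work with the formal series $W(\lambda)=\sum_{n\ge1}t_n\lambda^{-n}$, which is $T(1/\lambda)-1$ in the notation of \cite{BCG}. It is D-finite if and only if $\omega_\sigma$ is.

Cutting a cluster wherever successive marked occurrences share just one entry divides it into \emph{blocks}. Suppose $\sigma_1=1$, so that every cluster begins with its minimum. Let $N_{i,j}$ be the signed number of blocks with $i$ values strictly between the first and last entries, and $j$ values above the last. Such a block can be attached in front of a cluster of length $n$ in $\binom{n-1+j}{j}$ ways. Hence
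\begin{equation}\label{eq:blocks}
\lambda W=1+\sum_{i,j}N_{i,j}\,\lambda^{-i}\,\frac{(-1)^jW^{(j)}}{j!}.
\end{equation}

For $a,b\ge1$, say that $\sigma$ has \emph{type} $(a,b)$ if it has length $m=a+b+2$, begins with $1,m$, ends with $a+1,a+2$, and two distinct occurrences can share at most two entries. An example is $1\,m\,(m-1)\ldots(a+3)\,2\,3\ldots(a+2)$. In particular, $\tau_m$ has type $(m-3,1)$.

Within a block for such a pattern, each occurrence lies in value between the last two entries of its predecessor. So there is exactly one block with $\ell$ occurrences, and it has $(i,j)=(a\ell,b\ell)$. This is the recurrence of \cite[Section~2.3]{BCG}. By Taylor's formula, \eqref{eq:blocks} becomes
\begin{equation}\label{eq:ab}
(1+\lambda)W(\lambda)=1+\frac1b\sum_{\eta^b=-1}W\big(\lambda-\eta\lambda^{-a/b}\big).
\end{equation}

\subsection{Class 4.V and its analogues of length $m$}

\begin{thm}\label{thm:main}
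Let $m\ge4$ and $\rho=(m-2)/(m-3)$. Then $\omega_{\tau_m}$ is entire of order $\rho$. The function $C_{\tau_m}$ satisfies no nontrivial algebraic differential equation whose coefficients are meromorphic functions on $\C$ of order less than $\rho$.
\end{thm}

The threshold cannot be raised, because $C_{\tau_m}$ itself has order $\rho$. Since $\rho$ decreases strictly with $m$, we may take the functions $C_{\tau_{m'}}$ with $m'>m$, and their derivatives, as coefficients. This gives the following.

\begin{cor}
The functions $C_{\tau_m}^{(j)}$, for $m\ge4$ and $j\ge0$, are algebraically independent over the field of meromorphic functions of order at most $1$.
\end{cor}

To prove Theorem~\ref{thm:main}, we expand $\omega_{\tau_m}'$ along a ray as a sum of infinitely many exponentials with independent exponents. We then adapt Ostrowski's argument for Dirichlet series \cite{Ost}.

Put $a=m-3$, $d=a+1$ and $\eps=e^{i\pi/d}$, so that $\rho=d/a$. Define
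\[
U(v)=W(\eps v)=\sum_{n\ge0}u_nv^{-n-1},\qquad
G(z)=\sum_{n\ge0}u_n\frac{z^n}{n!}=-\eps^{-1}\omega_{\tau_m}'(z/\eps).
\]
Equation \eqref{eq:ab} reads
\begin{equation}\label{eq:U}
(1+\eps v)U(v)=1+U(R(v)),\qquad R(v)=v-v^{-a}.
\end{equation}
Below, $r\to+\infty$, and $c,C$ are positive constants. They may change from line to line and may depend on fixed indices. Set
\[
s_r=(ar/\log r)^{1/a},\qquad \Xi(r)=rs_r=r^{\rho-o(1)}.
\]

For $k\in\mathbb Z$ let
\[
\theta_k=\frac\pi d+2\pi k,\qquad H_k(v)=\frac{v^d}{d}\Big(\log v+i\theta_k-\frac1d\Big).
\]
As $d\ge2$, the numbers $\theta_k^2$ are distinct, and $\theta_0^2$ is the smallest. For large $L$ with $|\arg L|<\pi/4$, let $w(L)\sim L/a$ be the holomorphic solution of $aw+\log w=L$. With $L=\log z+ia\theta_k$, the point $v_k(z)=(z/w)^{1/a}$ is a saddle point of $zv-H_k(v)$. The saddle value is
\[
\Phi_k(z)=z^\rho F(\log z+ia\theta_k),\qquad F=w^{-1/a}\Big(\frac ad+\frac1{d^2w}\Big).
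\]
Note that $|v_k(r)|\sim s_r$, $\arg v_k(r)\sim-\theta_k/\log r$ and $\Re\Phi_k(r)\sim\frac ad\,\Xi(r)$.

\begin{lem}\label{lem:sep}
Let $(e_k)$ be a nonzero, finitely supported real sequence, and let $n\ge0$ be least with $\sum e_k\theta_k^{2n}\ne0$. Then, for some $b_n>0$,
\[
\sum_ke_k\Re\Phi_k(r)\sim(-1)^nb_n\Big(\sum_ke_k\theta_k^{2n}\Big)\frac{\Xi(r)}{(\log r)^{2n}}.
\]
\end{lem}

\begin{proof}
Such an $n$ exists by Vandermonde's determinant. The function $F$ is real on the real axis, and asymptotic to a positive multiple of $L^{-1/a}$ in a sector. By Cauchy's formula, $F^{(j)}$ is asymptotic to a positive multiple of $(-1)^jL^{-1/a-j}$. Expand $F$ about $\log r$ and take real parts.
\end{proof}

The amplitudes in our expansion are only approximately holomorphic. Let $\Delta$ be the sector $|\arg z|\le2\pi/(3\rho)$. Let $\mathcal A$ be the ring of $C^1$ functions $f$, defined for large $z\in\Delta$, such that
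\[
|f(z)|\le\exp(|z|^\beta),\qquad |\dbar f(z)|\le\exp(-c\,\Xi(|z|))
\]
for some $\beta<\rho$ and $c>0$. It contains all entire functions of order less than $\rho$. Call $f\in\mathcal A$ \emph{negligible} if, for every real $n>0$,
\begin{equation}\label{eq:negl}
|f(r)|\le\exp\big(-\Xi(r)(\log r)^{-n}\big)\quad\text{for all large }r.
\end{equation}
The negligible functions form an ideal. The next lemma is a variant of the relative Watson lemma of Malgrange and Ramis \cite{MR}.

\begin{lem}\label{lem:watson}
If $f\in\mathcal A$ satisfies \eqref{eq:negl} for one $n>0$, then $f$ is negligible.
\end{lem}

\begin{proof}
Put $q=(\log r)^{n/\rho}$ and $\Delta_r=\Delta\cap\{r/2<|z|<4qr\}$. Subtract from $f$ the Cauchy transform of $\dbar f$ over $\Delta_r$. The result $\tilde f$ is holomorphic in $\Delta_r$, and $|f-\tilde f|\le e^{-c\Xi(r)}$. We have $\log|\tilde f|\le r^\beta$ on $\Delta_r$ for some $\beta<\rho$, and $\log|\tilde f|\le-c\,\Xi(r)$ on the slit $[qr,2qr]$.

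In the variable $\log z$, the domain $\Delta_r$ is a rectangle of height $4\pi/(3\rho)$. The slit lies on its midline, at distance $\log q$ from $\log r$. Its harmonic measure seen from $r$ is therefore at least $cq^{-3\rho/4}$. The two-constants theorem gives
\[
\log|\tilde f(r)|\le-c\,\Xi(r)(\log r)^{-3n/4}+r^\beta .
\]
So \eqref{eq:negl} holds with $4n/5$ in place of $n$. Now iterate.
\end{proof}

We postpone the proof of the expansion itself to Section~\ref{ssec:exp}.

\begin{prop}\label{prop:exp}
The function $G$ is entire of order at most $\rho$. There are functions $f_{k,j}\in\mathcal A$ and constants $\gamma_k$, for $k\in\mathbb Z$ and $j\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] For fixed $j\ge0$ and $K\ge1$,
\[
G^{(j)}(r)=\sum_{|k|<K}\gamma_kf_{k,j}(r)e^{\Phi_k(r)}+O\big(e^{\Re\Phi_{-K}(r)+Cr}\big).
\]
\item[(ii)] For distinct $k_0,\ldots,k_N$, we have $|\det(f_{k_i,j}(r))_{0\le i,j\le N}|\ge e^{-Cr}$.
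\item[(iii)] Infinitely many $\gamma_k$ are nonzero.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:exp}]
The meromorphic functions of order less than $\rho$ form a differential field invariant under rotation. Each is a quotient of entire functions of order less than $\rho$. So it suffices to rule out a relation
\[
P(G,G',\ldots,G^{(N)})=0,
\]
where $P\ne0$ is a polynomial whose coefficients are entire of order less than $\rho$. This will also show that the order of $G$ is exactly $\rho$.

Let $P_0$ be the top homogeneous part of $P$, of degree $e\ge1$, and let $\widetilde P$ be the associated symmetric $e$-linear form. Write $\mathbf f_k=(f_{k,0},\ldots,f_{k,N})$. For a multiset $\mathbf k=\{k_1,\ldots,k_e\}$ put
\[
p_{\mathbf k}=\gamma_{k_1}\cdots\gamma_{k_e}\widetilde P(\mathbf f_{k_1},\ldots,\mathbf f_{k_e})\in\mathcal A,
\qquad \Phi_{\mathbf k}=\sum_i\Phi_{k_i}.
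\]
By Lemma~\ref{lem:sep}, for $\mathbf k\ne\mathbf l$ the difference $\Re\Phi_{\mathbf k}-\Re\Phi_{\mathbf l}$ is asymptotic to a nonzero multiple of $\Xi(r)(\log r)^{-2n}$, for some $n\ge1$. Order the multisets so that $\Re\Phi_{\mathbf k}$ decreases for large $r$. A multiset with larger $\sum\theta_{k_i}^2$ comes later, so each has finitely many predecessors.

We claim that every $p_{\mathbf k}$ is negligible. Otherwise take the first exception $\mathbf k$, and choose $K>\max|k_i|$ so large that $\mathbf k^*=\{0,\ldots,0,-K\}$ comes after $\mathbf k$. Substituting (i) into $P$ gives
\[
0=\sum_{\mathbf l}m_{\mathbf l}\,p_{\mathbf l}(r)e^{\Phi_{\mathbf l}(r)}
+O\big(\exp(\Re\Phi_{\mathbf k^*}(r)+r^\beta)\big),\qquad\beta<\rho.
\]
Here $\mathbf l$ runs over the multisets with entries in $(-K,K)$, the $m_{\mathbf l}$ are multinomial coefficients, and the error absorbs the terms of $P$ of degree less than $e$.

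Divide by $e^{\Phi_{\mathbf k}}$. Each earlier term becomes a negligible function times $\exp O(\Xi(r)/\log^2r)$, and so satisfies \eqref{eq:negl}. Each later term, and the error, satisfies \eqref{eq:negl} for some $n$. Hence so does $p_{\mathbf k}$, which is then negligible by Lemma~\ref{lem:watson}. This proves the claim.

By (iii), choose distinct $k_0,\ldots,k_N$ with all $\gamma_{k_i}\ne0$, and let $J$ be the determinant in (ii). By Cramer's rule, $J$ times any coordinate vector is an $\mathcal A$-linear combination of the $\mathbf f_{k_i}$. So $J^e$ times each coefficient of $P_0$ is negligible. By (ii), each coefficient is itself negligible. Hadamard's minimum modulus theorem shows that a negligible entire function of order less than $\rho$ is zero. Thus $P_0=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}\label{ssec:exp}

Write $R^n$ for the iterates of $R$, and $R^{-1}$ for its local inverse at $\infty$. Put $\xi=v^d/d$, so that $R$ acts as $\xi\mapsto\xi-1+O(1/\xi)$. Fix $B$ so large that, for $|v|\ge B$, this error is at most $1/10$, the map $R$ is univalent, $|R'(v)|\le2$ and $|1+\eps v|\ge4$.

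\paragraph{Step 1: an integral for $G$.}
Let $\chi:\C\to[0,1]$ be smooth, equal to $0$ for $|v|\le B$ and to $1$ for $|v|\ge2B$. Define
\[
U_*(v)=\sum_{n\ge0}\prod_{j=0}^n\frac{\chi(R^jv)}{1+\eps R^jv},
\]
where a product is zero once the orbit enters $|v|\le B$. The $n$th term and its gradient are $O(2^{-n})$. So $U_*$ is $C^1$, and both $U_*$ and $\mu=\dbar U_*$ are bounded.

For $|v|>2B$ the function $U_*$ satisfies \eqref{eq:U}. Iterating this shows that $U_*$ has the asymptotic expansion $U$, uniformly as $v\to\infty$. It also gives
\begin{equation}\label{eq:mu}
\mu(v)=\frac{\overline{R'(v)}}{1+\eps v}\,\mu(Rv)\qquad(|v|>2B).
\end{equation}
For fixed $\delta>0$, the first $(1-\delta)|\xi|$ iterates of a large $v$ have modulus at least $c_\delta|v|$. Therefore
\begin{equation}\label{eq:mubound}
|\mu(v)|\le\exp\big(-(1+o(1))|\xi|\log|v|\big).
\end{equation}
Green's formula on large discs gives $u_n=\frac1\pi\iint v^n\mu\,dA$, and hence
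\begin{equation}\label{eq:G}
G^{(j)}(z)=\frac1\pi\iint_\C v^je^{zv}\mu(v)\,dA(v).
\end{equation}
By \eqref{eq:mubound}, $G$ is entire of order at most $\rho$.

By \eqref{eq:mu}, $\mu(v)=0$ unless the orbit of $v$ meets the disc $|v|\le2B$. Follow such an orbit backwards from its first visit. At each step $\Re\xi$ increases by at least $9/10$. So, given a large $\xi_0$, there is a compact set $X\subset\{\Re\xi>\xi_0\}$ with
\begin{equation}\label{eq:supp}
\operatorname{supp}\mu\subset(\text{a bounded set})\cup\bigcup_{n\ge0}R^{-n}(X).
\end{equation}
In particular, $\arg\xi\to0$ as $v\to\infty$ in the support.

\paragraph{Step 2: homogeneous solutions.}
Let
\[
\Sigma=\{|\arg v|<\pi/d\},\qquad \Omega=\{v\in\Sigma:|\arg(\xi-\xi_0)|<3\pi/4\}.
\]
Then $R^{-1}\Omega\subset\Omega$, and $|\xi(R^{-n}v)|\ge c(|\xi|+n)$ on $\Omega$. We solve
\[
E(v)-E(Rv)=g(v)
\]
on $\Omega$ for $g=1$ and for $g=\log v+i\pi/d+\log(1+1/(\eps v))$.

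For a monomial $g=v^j\log^lv$, a primitive of $v^ag$ is a solution up to a convergent series of monomials $v^{j'}\log^{l'}v$ with $j'\le j-d$ and $l'\le l$. Finitely many such corrections reduce the right-hand side to some $g_1=O(|v|^{-d-1/2})$. For this right-hand side, $-\sum_{n\ge1}g_1(R^{-n}v)$ is a bounded solution.

The first choice of $g$ gives a Fatou coordinate $\phi=\xi+O(\log|v|)$ with $\phi(R^{-1}v)=\phi(v)+1$. The second gives a function $D=e^{-E}$ with $D(Rv)=(1+\eps v)D(v)$. Putting $Q=e^{2\pi i\phi}$, we have
\begin{equation}\label{eq:Dk}
D_k:=DQ^{-k}=\exp\big(-H_k(v)+O(|v|^a)\big)\quad\text{on }\Omega.
\end{equation}

\paragraph{Step 3: the constants $\gamma_k$.}
Let $\Omega_1=\{v\in\Sigma:|\arg(\xi-\xi_1)|<\pi/4\}$, with $\xi_1$ much larger than $\xi_0$. This region is convex in the variable $\xi$, and $d\phi/d\xi$ is close to $1$ there. So $\phi$ is univalent on $\Omega_1$, and $Q$ identifies the space of $R^{-1}$-orbits in $\Omega_1$ with $\C^*$. This is the \'Ecalle cylinder \cite[\S10]{Mil}.

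By \eqref{eq:U}, $(U_*/D)(R^{-1}v)-(U_*/D)(v)=1/D(v)$ is holomorphic. So the form $(\mu/D)\,d\bar v$ is invariant and descends to $\C^*$. By \eqref{eq:supp}, $\Im\phi$ is bounded on its support, so the descended form has compact support. Its Cauchy transform $\Pi$ is continuous on the sphere, is holomorphic near $0$ and $\infty$, and vanishes at $\infty$. By Weyl's lemma,
\begin{equation}\label{eq:hol}
U_*-D\,\Pi(Q)\quad\text{is holomorphic on }\Omega_1.
\end{equation}
Define the $\gamma_k$ by
\[
\Pi(Q)=2\pi i\sum_{k\ge1}\gamma_kQ^{-k}\ \text{ near }\infty,\qquad
\Pi(Q)=-2\pi i\sum_{k\le0}\gamma_kQ^{-k}\ \text{ near }0.
\]

\paragraph{Step 4: the amplitudes, and parts (i) and (ii).}
Fix a small $\delta>0$. For large $z\in\Delta$ set
\[
f_{k,j}(z)=e^{-\Phi_k(z)}\int v^je^{zv}D_k(v)\,dv,
\qquad v=v_k(z)\big(1+te^{-i\rho\arg z/2}\big),\quad-\delta\le t\le\delta.
\]
The segment lies in $\Omega$, because $\arg v_k^d=\rho\arg z+o(1)$. We have $v_k^2H_k''(v_k)\sim a\,\Xi(|z|)e^{i\rho\arg z}$, and $v^3H_k'''=O(\Xi(|z|))$ on the segment. So on the segment
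\[
\Re\big(zv-H_k(v)-\Phi_k(z)\big)\le-c\,t^2\,\Xi(|z|).
\]
With \eqref{eq:Dk}, this gives $|f_{k,j}|\le e^{C|z|}$. The operator $\dbar$ acts only on the endpoints of the segment, so $|\dbar f_{k,j}|\le e^{-c\Xi(|z|)}$. Hence $f_{k,j}\in\mathcal A$.

For $z=r$, the error in \eqref{eq:Dk} is holomorphic and $O(r)$ on a disc $|v-v_k|<c|v_k|$. By Cauchy's estimates, it moves the saddle by a relative amount $O(r/\Xi(r))$ and changes the second derivative by a factor $1+o(1)$. The saddle point method then gives
\[
\log|f_{k,0}(r)|=O(r),\qquad f_{k,j}(r)=f_{k,0}(r)\,v_k(r)^j\big(1+O(r^{-c})\big).
\]
Since $|v_k/v_l-1|\ge c/\log r$ for $k\ne l$, Vandermonde's determinant yields (ii).

For (i), call a quantity \emph{minor} if it is $O(e^{\Re\Phi_0(r)-c\Xi(r)})$. Minor terms are absorbed by the error in (i). For $|v|=ts_r$ with $t$ bounded,
\[
r|v|-|\xi|\log|v|=\big(t-t^d/d+o(1)\big)\Xi(r),
\]
and $t-t^d/d$ has a strict maximum $a/d$ at $t=1$. Consider an integral of $v^je^{rv}$ against a function obeying the bound \eqref{eq:mubound}. The parts where $|v|\le s_r/2$, where $|v|\ge2s_r$, or where $\Re v\le(1-c)|v|$ are then minor.

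By \eqref{eq:supp}, we may thus restrict \eqref{eq:G} to $\Omega_1$. By \eqref{eq:hol} and Green's formula,
\[
G^{(j)}(r)=\frac1{2\pi i}\int_{\partial\Omega_1}v^je^{rv}D\,\Pi(Q)\,dv+\text{minor terms}.
\]
Discard a bounded part of the boundary. On the remaining lower arm $|Q|$ is large, and on the upper arm it is small. Expanding $\Pi$ produces the terms $\gamma_k\int^\infty v^je^{rv}D_k\,dv$ for $|k|<K$, and two remainders. The remainders are integrals of $v^je^{rv}$ against functions that are holomorphic and $O(|D_{\pm K}|)$ in the regions $\mp\Im\phi\ge C$.

Deform the contour with index $k$ as follows, taking $k=\pm K$ for the remainders. Follow a level curve of $\Im\phi$ out to $|v|=s_r/2$, then a short circular arc, then the ray through $v_k(r)$. This is allowed for the remainders because $\arg v_k\sim-\theta_k/\log r$. Only the part of the ray with $s_r/2\le|v|\le2s_r$ can fail to be minor. There, the function $t\mapsto\Re(rtv_k-H_k(tv_k))$ is stationary at $t=1$ and has second derivative at most $-c\,\Xi(r)$.

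So the term with index $|k|<K$ equals $\gamma_kf_{k,j}e^{\Phi_k}$ up to minor terms, and the remainders are $O(e^{\Re\Phi_{\pm K}+Cr})$. By Lemma~\ref{lem:sep}, $\Re\Phi_K\le\Re\Phi_{-K}$. This proves (i).

\paragraph{Step 5: part (iii).}
Let $\Lambda=\{v:v^d<0\}$, a union of $d$ rays. Each ray is mapped into itself by $R$, and its points tend to $\infty$ under iteration. All critical values of $R$ lie in $\Lambda\cup\{\infty\}$. So $R^{-1}$ extends holomorphically to $\Sigma$, and it maps $\Sigma$ into itself because $\Lambda\cup\{0,\infty\}$ is forward invariant. By Montel's theorem, $R^{-n}\to\infty$ throughout $\Sigma$, so every backward orbit enters $\Omega_1$. Since $R(1)=0$ and $R'(1)\ne0$, the map $R^{-1}$ also extends to a neighbourhood of $0$, with $R^{-1}(0)=1$.

Suppose that only finitely many $\gamma_k$ are nonzero. Then $\Pi$ agrees near $0$ with a polynomial $\Pi_0$. The function $V=U_*-D\,\Pi(Q)+D\,\Pi_0(Q)$ is holomorphic on $\Omega_1$, equals $U_*$ where $\Im\phi$ is large, and satisfies
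\[
V(v)=(1+\eps R^{-1}v)\,V(R^{-1}v)-1.
\]
This relation extends $V$ holomorphically to $\Sigma$, and then to a neighbourhood of $0$.

By \eqref{eq:supp}, $U_*$ is holomorphic for large $v$ with $\pi/(8d)<\arg v<15\pi/(8d)$. Equation \eqref{eq:U} continues it meromorphically from there along the whole ray $\arg v=\pi/d$. By the identity theorem, this continuation agrees with $V$ on the side of the ray that faces $\Sigma$. For small $v$ on the ray we therefore have
\[
U_*(Rv)=(1+\eps v)V(v)-1.
\]
As $v\to0$, the left side has the asymptotic expansion $U(R(v))$, a formal power series in $v$. The right side is holomorphic at $0$, so this series converges. As $1/R(v)$ is the $a$th power of a local coordinate at $0$, the series $U$ converges near $\infty$.

The same two continuations now extend the sum of $U$ along every ray of $\Lambda$ and into all $d$ sectors between the rays. So $U$ is meromorphic on the sphere away from $0$, and by \eqref{eq:U} also at $0$. Thus $U$ is a nonconstant rational function with $U(\infty)=0$. But then the left side of \eqref{eq:U} has degree at most $\deg U$, while the right side has degree $d\deg U$. This contradiction proves (iii).\qed

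\subsection{Patterns of type $(a,b)$}

For $b\ge2$, equation \eqref{eq:ab} involves several algebraic substitutions in place of one rational map. Linear differential equations can still be excluded.

\begin{thm}\label{thm:ab}
If $\sigma$ has type $(a,b)$, with any $a,b\ge1$, then $\omega_\sigma$ is not D-finite.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} we may assume $b\ge2$. Put $\kappa=1+a/b$ and $R_\eta=\lambda(1-\eta\lambda^{-\kappa})$. We show that a D-finite $W$ would converge, and then that $W$ does not converge.

\emph{A D-finite $W$ converges.} We use Picard--Vessiot theory and the formal classification of linear differential equations \cite[Chapters~1 and~3]{vdPS}. Let $\mathbb K$ be the field of algebraic Puiseux series at $\infty$. Let $\mathcal V$ be the space of formal solutions of the minimal linear equation of $W$ over $\mathbb K$. It has a basis of elements
\[
e^{q}\sum_\alpha\lambda^\alpha P_\alpha(\log\lambda),
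\]
where the $P_\alpha$ are polynomials. The \emph{exponential parts} $q$ form a finite set $\mathcal Q$ of polynomials in a fractional power of $\lambda$, without constant term.

Substitution of $R_\eta$ is an automorphism of $\mathbb K$. So $\mathcal V\circ R_\eta$ is the solution space of the minimal equation of $W\circ R_\eta$. Apply to \eqref{eq:ab} the differential Galois group of the extension generated by all these spaces, and take linear combinations. We obtain relations
\begin{equation}\label{eq:gal}
(1+\lambda)w=\text{constant}+\frac1b\sum_\eta w_\eta\circ R_\eta,\qquad w,w_\eta\in\mathcal V.
\end{equation}
The Galois orbit of an element spans the solution space of its minimal equation. So any one of $w$ and the $w_\eta$ can be prescribed arbitrarily.

Suppose that some $q\in\mathcal Q$ has leading term $h\lambda^k$ with $k>\kappa$. Then
\[
q\circ R_\eta=q-kh\eta\lambda^{k-\kappa}+\text{lower terms}.
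\]
Fix $\eta$. Among the members of $\mathcal Q$ that agree with $q$ in degrees above $k-\kappa$, replace $q$ by one whose coefficient of $\lambda^{k-\kappa}$ lies furthest in the direction $-h\eta$. The exponential part of $q\circ R_\eta$ then occurs neither in $\mathcal V$ nor in any $\mathcal V\circ R_{\eta'}$ with $\eta'\ne\eta$. Prescribing $w_\eta$ with exponential part $q$ contradicts \eqref{eq:gal}.

So every $q\in\mathcal Q$ has degree at most $\kappa$. Substitution of $R_\eta$ then preserves each exponential part, and also the largest $\Re\alpha$ that accompanies it. If some $q$ is nonzero, prescribe $w$ so that this largest $\Re\alpha$ is maximal in its $e^q$-component. The factor $1+\lambda$ again contradicts \eqref{eq:gal}. Hence $\mathcal Q=\{0\}$. The equation is then regular singular at $\infty$, and $W$ converges.

\emph{The series $W$ diverges.} Suppose it converges, and let $\varrho\ge0$ be least such that it converges for $|\lambda|>\varrho$. Rewrite \eqref{eq:ab} as
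\begin{equation}\label{eq:y}
(1+\lambda)W(\lambda)=1+\frac1b\sum_{\zeta^b=1}W\big(\lambda(1-\zeta y)\big),\qquad y^b=-\lambda^{-(a+b)}.
\end{equation}
Assume $\varrho>0$. Let $p$ move radially from $\infty$ to a singularity $p_0$ with $|p_0|=\varrho$. Choose $Y$ with $Y^b=-p^{-(a+b)}$ and constant argument $\pm\alpha_0$, where $0\le\alpha_0\le\pi/b$.

We solve $y(1-y)^{-\kappa}=Y$ along a continuous path starting at $y=0$. If $\alpha_0=0$, take $y\in(0,1)$. Otherwise take
\[
y=\frac{e^{\pm i\alpha}\sin\beta}{\sin(\alpha+\beta)},\qquad
1-y=\frac{e^{\mp i\beta}\sin\alpha}{\sin(\alpha+\beta)},\qquad\alpha+\kappa\beta=\alpha_0.
\]
As $\beta$ runs from $0$ to $\alpha_0/\kappa$, the modulus of $y(1-y)^{-\kappa}$ runs from $0$ to $\infty$. Stop when $p$ first reaches $p_0$. In both cases $|1-y|<1$ and $|\arg y|<\pi/b$.

Put $\lambda=p/(1-y)$. Then $y^b=-\lambda^{-(a+b)}$ and $|\lambda|>|p|$, and $|\lambda(1-\zeta y)|>|p|$ for every $\zeta\ne1$. So \eqref{eq:y} holds along the path, and at its end every term other than $W(p)$ is holomorphic in $\lambda$. Also $dp/d\lambda=1+(\kappa-1)y\ne0$, since $\Re y>0$. Hence $W$ is holomorphic at $p_0$, a contradiction.

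Thus $\varrho=0$. The $t_n$ are integers, so $W$ is a polynomial in $1/\lambda$, with a pole at $0$. But the right side of \eqref{eq:ab} tends to $1$ as $\lambda\to0$, which is again a contradiction.
\end{proof}

\section{Consecutive patterns of length 5}\label{sec:five}

Theorem~\ref{thm:main} covers class 5.VII, represented by $15234$. Theorem~\ref{thm:ab} covers class 5.VIII, since $15423$ has type $(1,2)$. We now treat six more classes. We shall use the fact that $t_nz^n/n!$ is the signed volume of the clusters of length $n$ with real entries in $[0,z]$.

\subsection{Class 5.IV}

A pattern is \emph{non-overlapping} if two distinct occurrences can share at most one entry. The pattern $24153$ from class 5.IV has this property.

\begin{thm}\label{thm:IV}
If $\sigma$ is non-overlapping and $|\sigma_1-\sigma_m|=1$, then $\omega_\sigma$ is D-finite. In particular, this holds for
\[
\omega_{24153}(z)=1-z+\frac{z^5}2\iint_{0<x<y<1}x(1-y)^2e^{-z^4(\Psi(y)-\Psi(x))}\,dx\,dy,
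\qquad\Psi(x)=\frac{x^2}4-\frac{x^3}3+\frac{x^4}8.
\]
\end{thm}

\begin{proof}
By reversal, assume $\sigma_m=\sigma_1+1$. Put
\[
A(x)=\frac{x^{\sigma_1-1}}{(\sigma_1-1)!},\qquad B(x)=\frac{(z-x)^{m-\sigma_m}}{(m-\sigma_m)!}.
\]
Following Lee and Sah \cite{LS}, fix the end entries $x_0<\cdots<x_k$ of the $k$ occurrences in a cluster. The remaining entries have volume $\prod_{i=1}^kA(x_{i-1})B(x_i)$. This is symmetric in $x_1,\ldots,x_{k-1}$. Integrating these out and summing over $k$ with signs gives
\[
\omega_\sigma(z)=1-z+\int_0^z\!\!\int_0^yA(x)B(y)\exp\Big(-\int_x^yA(s)B(s)\,ds\Big)dx\,dy.
\]
The integrand is a polynomial times the exponential of a polynomial, so it is D-finite in $x,y,z$. Multivariate D-finite power series are closed under taking primitives and under setting variables equal \cite{Lip}. So $\omega_\sigma$ is D-finite. Rescaling by $z$ gives the formula for $24153$.
\end{proof}

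This disproves the conjecture of \cite{BCG}. Only every fourth coefficient of $\omega_{24153}$ is nonzero, which may explain why a search with 70 terms did not find the equation.

\subsection{Classes 5.III and 5.IX}

\begin{thm}
Neither $\omega_{21534}$ nor $\omega_{21354}$ is D-finite.
\end{thm}

\begin{proof}
A transcendental entire solution of a linear differential equation over $\mathbb Q[z]$ has maximum modulus $M(r)$ with $\log M(r)\sim\alpha r^\beta$. Here $\beta$ is rational, and $\alpha\beta$ is the modulus of a root of a characteristic polynomial of the equation \cite[Chapter~IV]{Val}. In particular, $\alpha$ is algebraic. A D-finite series with rational coefficients satisfies an equation over $\mathbb Q[z]$. So it suffices to show that both functions are entire with $\log M(r)\sim\pi r^2/8$.

For $21354$ there is one block with $\ell$ occurrences, namely $21\,3\,54\,6\,87\ldots$. It has one value below its first entry, one above its last, and $3\ell-2$ between them. The pattern $21534$ is non-overlapping and has the same data with $\ell=1$ only.

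Scale the entries to $[0,1]$ and give such a block the weight $ts^{\ell-1}$. Write the weighted volume of the clusters ending at $x$ as $1+t(1-x)Y(x)$. Let $I$ denote integration from $0$, and put $q=x(1-x)$. Removing the last block gives $Y=\sum_{\ell\ge1}s^{\ell-1}I^{3\ell-1}(x+tqY)$, that is,
\[
Y''=tqY+x+sIY,\qquad Y(0)=Y'(0)=0.
\]
The total weight $F(t,s)=1+t\int_0^1(1-x)Y\,dx$ is entire, with nonnegative coefficients, and
\[
\omega_{21534}=1-zF(-z^4,0),\qquad\omega_{21354}=1-zF(-z^4,-z^3).
\]
The main estimate of \cite{LS}, for $m=5$ and end entries $2,4$, says that the coefficient of $t^k$ in $F(t,0)$ is $(\pi/8)^{2k}k^{O(1)}/(2k)!$. So $\log F(t,0)\sim\frac\pi8\sqrt t$ as $t\to+\infty$, which settles $21534$. For $21354$ it now suffices to prove that
\begin{equation}\label{eq:pert}
F(t,s)\sim F(t,0)\quad\text{as }t\to+\infty,\text{ uniformly for }|s|\le t^{3/4}.
\end{equation}

Let $Y_0$ be the solution for $s=0$. It is increasing, and $Y_0''\ge tqY_0$. For $0<h\le x$, we have $q\ge\max(h,q(x))/6$ on the middle third of $[x-h,x]$. Hence
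\[
Y_0(x)\ge Y_0(x-h)\cosh\big(ch\sqrt{t\max(h,q(x))}\big).
\]
It follows that $IY_0\le Ct^{-1/3}Y_0$ and $I(Y_0^2)\le C(tq)^{-1/2}Y_0^2$.

Let $\mathcal G$ be the inverse of $d^2/dx^2-tq$ with zero initial data. It is a positive operator. Define $f$ by $f(0)=0$ and $f'=I(Y_0^2)/Y_0^2$. Then
\[
(fY_0)''-tqfY_0=Y_0+xf\ge Y_0,
\]
so $\mathcal GY_0\le fY_0\le Ct^{-1/2}Y_0$. Therefore $|s|\,\mathcal GIY_0\le Ct^{-1/12}Y_0$. The series $Y=\sum_n(s\mathcal GI)^nY_0$ now gives $Y=Y_0(1+O(t^{-1/12}))$, which proves \eqref{eq:pert}.
\end{proof}

\subsection{Class 5.XVIII}

Let $\mathcal Y(X)=-X^{1/2}-\frac1{4X}+\cdots$ be the formal solution of $\mathcal Y'+\mathcal Y^2=X$. It is the asymptotic series of the logarithmic derivative of the Airy function.

\begin{thm}
For the pattern $14325$,
\[
W(\lambda)=\Big(1+\lambda-\frac{\lambda}{\lambda/2-\mathcal Y(\lambda^2/4)}\Big)^{-1},
\]
and $\omega_{14325}$ is not D-finite.
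\end{thm}

\begin{proof}
A block $\pi$ with $\ell$ occurrences begins with its minimum and ends with its maximum. Its other entries form triples
\[
x_i=\pi_{3i+1}<\pi_{3i}<\pi_{3i-1}=y_i\qquad(1\le i\le\ell),
\]
with both $(x_i)$ and $(y_i)$ increasing. These are tableaux with walls, and we use the density method as in \cite{BW}.

For $0\le x\le y$, let $F(x,y)$ be the volume of these systems of triples with $x_i\in[0,x]$ and $y_i\le y$, summed over $\ell\ge0$ with sign $(-1)^\ell$. Then
\[
F_{xy}=-(y-x)F,\qquad F(0,y)=1,\qquad F_x(x,x)=0.
\]
Let $\widehat F(h)$ be the image of $F(x,x+h)$ under $x^n/n!\mapsto\lambda^{-n-1}$. These equations become
\[
\widehat F_{hh}=\lambda\widehat F_h+h\widehat F,\qquad\widehat F_h(0)=\lambda\widehat F(0)-1.
\]
The series $p=\widehat F_h/\widehat F$ is the unique solution of $p_h+p^2=\lambda p+h$ in $\lambda^{-1}\mathbb Q[h][[1/\lambda]]$. So $p=\lambda/2+\mathcal Y(h+\lambda^2/4)$. With $Y=\mathcal Y(\lambda^2/4)$, we get $\widehat F(0)=1/(\lambda/2-Y)$. Equation \eqref{eq:blocks} reads $\lambda W=1+(\lambda\widehat F(0)-1)W$, which gives the formula.

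Put $\varphi=\lambda/2-\lambda/(1+\lambda)$ and $Z=1/(\varphi-Y)$. Then $(1+\lambda)W-1=\lambda Z/(1+\lambda)$, so $Z$ is D-finite if $W$ is. Now $Z'$ is a quadratic polynomial in $Z$ over $\C(\lambda)$, with leading coefficient $\frac\lambda2(\lambda^2/4-\varphi^2)-\varphi'\ne0$. So $Z^{(n)}$ is a polynomial of degree exactly $n+1$ in $Z$. A linear differential equation would therefore make $Z$, and hence $\mathcal Y$, algebraic. But the Riccati equation of the Airy function has no algebraic solution \cite{Kap}.
\end{proof}

\subsection{Classes 5.XXIII and 5.XXIV}

For $15243$ there is one block with $\ell$ occurrences, and it has $(i,j)=(\ell,\ell+1)$. So \eqref{eq:blocks} gives the equation found in \cite{BCG}:
\begin{equation}\label{eq:23}
\lambda W(\lambda+1/\lambda)=1+W'(\lambda).
\end{equation}

For $14253$, a block with $\ell$ occurrences has increasing odd-indexed entries and increasing even-indexed entries, subject to $\pi_{2i+3}<\pi_{2i}$. Delete its two smallest entries and its largest, and read the parities of the positions in order of value. This is a bijection onto Dyck paths of semilength $\ell$. A path whose final descent has length $h$ corresponds to $(i,j)=(2\ell-h,h+1)$. These paths have generating function $(x\,\mathrm{Cat}(x))^h$, where $\mathrm{Cat}$ is the Catalan series.

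Define $v$ by $1/v=\lambda^{-1}\mathrm{Cat}(-\lambda^{-2})$, so that $\lambda=v-1/v$. Then \eqref{eq:blocks} becomes
\[
\lambda W=1-\sum_{h\ge1}v^{-h}\frac{W^{(h+1)}}{(h+1)!},
\]
and Taylor's formula turns this into
\begin{equation}\label{eq:24}
vW(v)=1+v^{-1}W(v-1/v)+W'(v-1/v).
\end{equation}

\begin{thm}\label{thm:last}
Neither $\omega_{15243}$ nor $\omega_{14253}$ is D-finite.
\end{thm}

We use a simple analogue of the results of Sch\"afke and Singer on consistent systems \cite{SS}. Let $R=\lambda\pm1/\lambda$. For a $\C(\lambda)$-subspace $M$ of $\C((1/\lambda))$, write $R^*M$ for the $\C(\lambda)$-span of $M\circ R$.

\begin{prop}\label{prop:rat}
If $M$ is finite-dimensional and closed under differentiation, and $R^*M=M$, then $M\subset\C(\lambda)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:last}, assuming Proposition~\ref{prop:rat}]
Suppose that the span $M$ of $1,W,W',\ldots$ is finite-dimensional.

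For $14253$, take $R=\lambda-1/\lambda$. Equation \eqref{eq:24} gives $M\subset R^*M$, and comparing dimensions gives equality. So $W$ is rational. It is nonzero and vanishes at $\infty$, so it has a finite pole. Take one of maximal order. By \eqref{eq:24}, $W$ has a pole of higher order at any preimage of that point, a contradiction.

For $15243$, take $R=\lambda+1/\lambda$. Equation \eqref{eq:23} gives $R^*M\subset M$. The spaces $(R^*)^nM$ stabilise, so some $W\circ R^n$ is rational and $W$ is algebraic. If $n\ge1$, then \eqref{eq:23} shows that $W\circ R^{n-1}$ has a rational derivative. Being algebraic, it is rational. By descent, $W$ is rational.

By \eqref{eq:23}, a point $\lambda\ne0$ is a pole of $W$ if and only if $R(\lambda)$ is. The critical values $\pm2$ have infinite forward orbits, so they are not poles. Every finite pole thus has two preimages that are poles. A finite set with this property is empty, so $W=0$, a contradiction.
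\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rat}]
Let the column vector $F$ be a basis of $M$. Then $F'=BF$ and $F\circ R=AF$ for rational matrices $A,B$, with $A$ invertible. By linear independence, $A'+AB=R'\,B(R)\,A$. So if $Y$ solves $Y'=BY$, then so does $A^{-1}(Y\circ R)$.

Let $S$ be the finite set of points of the sphere at which this system has no meromorphic fundamental matrix. Then $R(S)\subset S$, and every noncritical preimage of a point of $S$ lies in $S$. Both critical values of $R$ have infinite forward orbits, so neither lies in $S$. Each point of $S$ therefore has two preimages in $S$, and $S$ is empty. So the system has a rational fundamental matrix $Y$, and $Y^{-1}F$ is constant.
\end{proof}

\section{Conclusion}

For the patterns $1m23\ldots(m-1)$ we have replaced non-D-finiteness of the reciprocal by differential transcendence of the generating function itself. This holds for every $m\ge4$, and with the optimal bound on the order of the coefficients. For patterns of type $(a,b)$ with $b\ge2$ we have proved only non-D-finiteness. We expect that they too are not D-algebraic, but our proof of Proposition~\ref{prop:exp} relies on there being a single substitution.

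For length 5 the position is now as follows, with the classes decided here in bold.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$\omega_\sigma$ is D-finite & I, II, \textbf{IV}, V, VI, XI, XVI, XXII, XXV\\
$\omega_\sigma$ is not D-finite & \textbf{III}, VII, \textbf{VIII}, \textbf{IX}, \textbf{XVIII}, \textbf{XXIII}, \textbf{XXIV}\\
Not decided & X, XII, XIII, XIV, XV, XVII, XIX, XX, XXI\\
\hline
\end{tabular}
\end{center}

\end{document}
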